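\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Test elements and automorphic orbits]
{A short proof of the test element and\\ automorphic orbit theorems in rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent {\bf Abstract.} Let $A$ be $K[x,y]$ or $K\langle x,y\rangle$, where $K$ is a field of characteristic zero. Gong and Yu showed that the elements of $A$ outside all proper retracts are test elements, and that only automorphisms can map the automorphic orbit of a nonconstant element into itself. We give a simpler proof of both theorems. The degree estimate of Makar-Limanov and Yu is replaced by one inequality for a first partial derivative, which comes from an explicit derivation.

\section{Introduction and main results}

Throughout, $K$ is a field of characteristic zero, all homomorphisms are $K$-algebra homomorphisms, and $A$ is either $K[x,y]$ (the \emph{polynomial case}) or $K\langle x,y\rangle$ (the \emph{free case}).

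One calls $p\in A$ a \emph{test element} if the only endomorphisms that fix $p$ are automorphisms. A \emph{retraction} is an idempotent endomorphism, and its image is a \emph{retract}. A \emph{coordinate} is the image of $x$ under an automorphism. We say that $p$ has \emph{outer rank two} if it is not a polynomial in a single coordinate.

An element of a proper retract is clearly not a test element. Turner \cite{T} found that in free groups of finite rank this is the only obstruction. Shpilrain and Yu \cite{SY2} obtained the same result for $\mathbb C[x,y]$. See \cite{MSY} for free Lie and nonassociative algebras.

A related question is whether an endomorphism that \emph{preserves the automorphic orbit} of $p$, that is, maps this orbit into itself, has to be an automorphism. Positive answers were given by Lee \cite{L} for free groups, by van den Essen and Shpilrain \cite{ES} for coordinates in two variables, and by Yu \cite{Y} for $\mathbb C[x,y]$.

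Gong and Yu \cite{GY} settled both questions for $A$. Our purpose is to reprove their two main theorems.

\begin{theorem}\label{test}
Every element of $A$ that lies outside all proper retracts is a test element.
\end{theorem}

\begin{theorem}\label{orbit}
Let $p\in A\setminus K$. The only endomorphisms of $A$ that preserve the automorphic orbit of $p$ are the automorphisms.
\end{theorem}

As in \cite{GY}, injective and noninjective endomorphisms are treated separately.

\begin{theorem}\label{injection}
An injective endomorphism of $A$ that fixes an element of outer rank two is surjective.
\end{theorem}

\begin{theorem}\label{fixed}
If a noninjective endomorphism $\phi$ of $A$ fixes $p\in A\setminus K$, then some power of $\phi$ is a retraction onto a proper retract containing $p$.
\end{theorem}

For $\mathbb C[x,y]$ these two statements go back to \cite{Y} and \cite{DY} respectively.

The main input of \cite{GY} is the degree estimate of Makar-Limanov and Yu \cite{MLY}. In the free case its proof extracts roots in a Malcev--Neumann series ring by a lemma of Bergman \cite{B2}, and then finds a monomial that survives all cancellations. Li and Yu \cite{LY1,LY2} later treated the free case in every characteristic. They keep the series ring and the analysis of monomials, and use Bergman's transfinite conjugation lemma in place of roots. The proofs in \cite{GY} also draw on a theorem of Kraft on endomorphisms with constant Jacobian, the description of retracts in \cite{SY1}, Bergman's centralizer theorem \cite{B1}, L\"uroth's theorem, and a result of \cite{Y} on outer rank one.

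None of these results is used here. A derivation that annihilates $f$ bounds the degree of $(\partial_yG)(f,g)$ in terms of the degree of $G(f,g)$ (Lemma~\ref{key}). In the free case the single tensor $\partial_yG$ records all the prefixes of $G$ that precede a letter $y$, so one differentiation is enough and no surviving monomial has to be found. Theorem~\ref{injection} then follows because a descending chain of finite-dimensional spaces stabilizes. The same inequality handles outer rank one in Theorem~\ref{orbit}, and a dimension count handles noninjective maps. We do not recover the full weighted estimate of \cite{MLY}, which is not needed.

Several ideas are borrowed. Lemmas~\ref{key} and~\ref{poly} in the polynomial case are a special case of the Shestakov--Umirbaev inequality \cite{SU}, proved in the manner of Kuroda \cite{Ku} and V\'en\'ereau \cite{V}. The noncommutative partial derivatives are those of Dicks and Lewin \cite{DL}, and our derivation can be viewed as an infinitesimal form of Bergman's conjugation. Generic matrices of prime size were applied to centralizers in \cite{BRZ}. The statement of Lemma~\ref{free} is from \cite{GY}, and only its proof is new. Passing to the images of the iterates follows Turner \cite{T}. The finiteness argument for Theorem~\ref{fixed} shortens that of \cite{DY}, and the substitution $y\mapsto y+x^M$ is used for the orbit problem in \cite{GY,LY2}.

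\section{Proofs}

In the polynomial case we need only the fact that algebraically independent $f,g$ have nonzero Jacobian $J(f,g)$. In the free case we quote three classical results.

\begin{itemize}
\item[(C)] The algebra $K\langle x,y\rangle$ embeds in a division $K$-algebra, and any two of its elements that do not commute are free generators of the subalgebra they generate. See Cohn \cite[Chapters 6 and 7]{C}.
\item[(A)] (Amitsur; see \cite[Theorem 3.2.6]{R}.) The $K$-algebra generated by two generic $\ell\times\ell$ matrices is a domain, and its ring of central fractions is a division algebra of dimension $\ell^2$ over its centre.
\item[(D)] (Dicks \cite{D}.) If $f,g\in K\langle x,y\rangle$ and $[f,g]$ is a nonzero scalar multiple of $[x,y]$, then $f,g$ generate $K\langle x,y\rangle$.
\end{itemize}

\noindent Here $[f,g]=fg-gf$. Dicks' theorem amounts to the instance $p=[x,y]$ of Theorem~\ref{test}. It is quoted in \cite{GY} as well, and we use it once, in the last line of the proof of Theorem~\ref{injection}.

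We write $r^+$ for the highest homogeneous component of $r\ne0$, and put $\deg 0=-\infty$. The endomorphism $x\mapsto f$, $y\mapsto g$ is denoted by $(f,g)$.

In the polynomial case $\partial_x,\partial_y$ are the usual partial derivatives. In the free case let $E=A\otimes A^{\rm op}$, graded by total degree. We regard left $E$-modules as $A$-bimodules through $a\omega b=(a\otimes b)\omega$. The derivation $\partial_y\colon A\to E$ sends a word to the sum of $U\otimes W$ over all its factorizations $UyW$, and $\partial_x$ is defined likewise. Every derivation $\theta$ from $A$ to a bimodule satisfies the chain rule
\begin{equation}\label{chain}
\theta(G(f,g))=(\partial_xG)(f,g)\,\theta(f)+(\partial_yG)(f,g)\,\theta(g),
\end{equation}
where $f,g$ are substituted in both tensor factors.

\begin{lemma}\label{lead}
Let $f,g\in K\langle x,y\rangle$ and $[f,g]\ne0$. Then $v=[f,g]^+$ commutes with no positive power of $u=f^+$.
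\end{lemma}

\begin{proof}
The linear span of all commutators is a graded subspace, and it contains $f^i[f,g]=[f,f^ig]$. Hence it contains $u^iv$ for every $i\ge0$.

Suppose that $v$ commutes with $u^k$, where $k\ge1$. A nonzero element of $K\langle x,y\rangle$ is nonzero on generic matrices of every sufficiently large size. So for a large prime $\ell$, in the division algebra given by (A), the element $v$ is nonzero and $u^k$ lies outside the centre $Z$. As $\ell$ is prime, $Z[u^k]$ is a maximal subfield, and so it is its own centralizer. Therefore $v^{-1}=\sum_i\zeta_iu^{ki}$ with $\zeta_i\in Z$. Taking reduced traces gives
$\ell=\operatorname{tr}(1)=\sum_i\zeta_i\operatorname{tr}(u^{ki}v)=0$, a contradiction.
\end{proof}

\begin{lemma}\label{key}
Let $(f,g)$ be an injective endomorphism of $A$, with $m=\deg f$ and $n=\deg g$. Put $\kappa=2$ in the polynomial case and $\kappa=\deg[f,g]\ge2$ in the free case. Then for all $G\in A$,
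\begin{align*}
\deg(\partial_yG)(f,g)&\le\deg G(f,g)+m-\kappa,\\
\deg(\partial_xG)(f,g)&\le\deg G(f,g)+n-\kappa.
\end{align*}
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the first inequality. In the polynomial case, compare degrees in
$$J(f,G(f,g))=(\partial_yG)(f,g)\,J(f,g).$$
In the free case we construct a substitute for the derivation $J(f,\cdot\,)$. Put $u=f^+$ and $v=[f,g]^+$. After interchanging the letters in $f$ and $g$ if necessary, some word of $u$ begins with $x$.

\smallskip
1) \emph{The derivation.} Take a division $K$-algebra $D\supset A$. Let $\Lambda\supset E$ be the ring of formal sums $\sum_Wd_W\otimes W$ over all words $W$, with $d_W\in D$, multiplied as in $D\otimes A^{\rm op}$. This is a noncommutative power series ring over $D$. It is therefore a domain, and every series with nonzero constant term is a unit.

Let $t$ be a central variable, and let the degree of an element of $\Lambda((t^{-1}))$ be its highest exponent of $t$. This degree is additive on products. Multiplying the homogeneous component of degree $i$ by $t^i$ defines a degree-preserving ring embedding $\iota\colon E\to\Lambda((t^{-1}))$.

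Write $\Delta r=r\otimes1-1\otimes r$, so that $\Delta\colon A\to E$ is a derivation. The leading coefficient of $\iota(\Delta f)$ is $\Delta u$. It is a unit of $\Lambda$, since its constant term is $u\ne0$. Thus $\iota(\Delta f)$ is invertible, and for $r\in A$ we can define
\begin{align*}
\theta(r)&=\iota(\partial_xr)-\iota(\Delta r)\,\iota(\Delta f)^{-1}\iota(\partial_xf),\\
\theta_0(r)&=\partial_xr-(\Delta r)z,\qquad\text{where } z=(\Delta u)^{-1}\partial_xu\in\Lambda .
\end{align*}
A derivation multiplied on the right by a fixed element is again a derivation. So $\theta$ and $\theta_0$ are derivations, with values in $\Lambda((t^{-1}))$ and $\Lambda$ respectively, and $\theta(f)=0$, $\theta_0(u)=0$. Moreover, for $r\ne0$ we have $\deg\theta(r)\le\deg r-1$, and the coefficient of $t^{\deg r-1}$ in $\theta(r)$ is $\theta_0(r^+)$.

\smallskip
2) \emph{We have $\theta_0(v)\ne0$.} Otherwise both $w=u^\kappa$ and $w=v^m$ are homogeneous of degree $\kappa m$ and satisfy
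$$\partial_xw=(w\otimes1)z-(1\otimes w)z.$$
Write $z=\sum_W z_W\otimes W$, choose a word $xW$ occurring in $u^\kappa$, and compare coefficients at $W$. The last term contributes nothing, because $W$ has length $\kappa m-1$. Hence $wz_W$ is the scalar coefficient of $xW$ in $w$. So $u^\kappa z_W\in K\setminus\{0\}$ and $v^mz_W\in K$. It follows that $v^m$ is a nonzero scalar multiple of $u^\kappa$, contrary to Lemma~\ref{lead}.

\smallskip
3) \emph{The inequality.} By 2), $\deg\theta([f,g])=\kappa-1$. Since $\theta(f)=0$, we have $\theta([f,g])=\iota(\Delta f)\theta(g)$, and so $\deg\theta(g)=\kappa-1-m$. Now \eqref{chain} gives
$$\deg(\partial_yG)(f,g)+\kappa-1-m=\deg\theta(G(f,g))\le\deg G(f,g)-1.\qedhere$$
\end{proof}

For $G\in K\langle x,y\rangle$ and a word $V$, let $G/V$ be obtained by keeping the terms of $G$ that end in $V$ and deleting that ending.

\begin{lemma}\label{prefix}
In the free case of Lemma~\ref{key}, assume that $m\le n$.
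\begin{itemize}
\item[(a)] If $V$ is a nonempty word, then $\deg(G/V)(f,g)\le\deg G(f,g)+n-\kappa$. If $V$ begins with $y$, then $n$ may be replaced by $m$.
\item[(b)] If $G/V\notin K[x]$, then for some word $V'$ ending in $V$ we have $G/V'=P(x)+Q(x)y$ with $Q\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $\partial_yG=\sum_W(G/yW)\otimes W$, and the elements $W(f,g)$ are linearly independent. So $(G/yW)(f,g)$ is obtained from $(\partial_yG)(f,g)$ by applying a linear functional to the second tensor factor, which cannot raise the degree. The same holds with $x$ in place of $y$. Apply Lemma~\ref{key}.

(b) Take a longest $V'$ ending in $V$ with $G/V'\notin K[x]$. Then $G/xV'$ and $G/yV'$ lie in $K[x]$, and $G/V'$ differs from $(G/xV')x+(G/yV')y$ by a constant.
\end{proof}

Call an injective endomorphism $(f,g)$ \emph{reduced} if $\deg f\le\deg g$ and $g^+\notin K[f^+]$. Any injective $\psi=(f,g)$ becomes reduced after finitely many interchanges of $f,g$ and degree-lowering replacements of $g$ by $g-\lambda f^i$. These steps replace $\psi$ by $\psi\alpha$ for an automorphism $\alpha$. They leave $\psi(A)$ unchanged, and they change $\psi([x,y])$ at most by a sign. In the next two lemmas we may therefore replace $\psi$ and $p$ by $\psi\alpha$ and $\alpha^{-1}(p)$. So in both proofs $\psi=(f,g)$ is reduced, with degrees $m\le n$.

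\begin{lemma}\label{free}
If $\psi$ is an injective endomorphism of $K\langle x,y\rangle$ and $p$ has outer rank two, then $\deg\psi([x,y])\le\deg\psi(p)$.
\end{lemma}

\begin{proof}
Suppose that $\deg p(f,g)<\deg[f,g]$. By Lemma~\ref{prefix}(a), $(p/V)(f,g)$ has degree less than $n$ for every nonempty $V$. On the other hand, $P(f)+Q(f)g$ has degree at least $n$ whenever $Q\ne0$, since a cancellation of the two leading forms would put $g^+$ in $K[f^+]$. By Lemma~\ref{prefix}(b), it follows that $p/V\in K[x]$ for every nonempty $V$.

Thus $p=P(x)+Q(x)y$ with $Q=p/y$. Lemma~\ref{prefix}(a) gives $\deg Q(f)<m$, so $Q$ is constant. Then $p$ lies in $K[x]$ or is a coordinate, a contradiction.
\end{proof}

\begin{lemma}\label{poly}
If $\psi$ is an injective endomorphism of $K[x,y]$ and $p$ has outer rank two, then the image of $\psi$ is generated by elements of degree at most $3\deg\psi(p)$.
\end{lemma}

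\begin{proof}
We show that $\deg p(f,g)\ge n/3$. Give $x,y$ the weights $m,n$, and let $p^*$ be the component of $p$ of highest weight $w$. Since $p\notin K[x]$, we have $w\ge n$. If $p^*(f^+,g^+)\ne0$, then $\deg p(f,g)=w$ and we are done.

Otherwise write $m/n=a/b$ in lowest terms. Over the algebraic closure of $K$, the polynomial $p^*$ is a product of a monomial and binomials $y^a-\lambda x^b$. One of these binomials vanishes at $(f^+,g^+)$. Let $\mu\ge1$ be its multiplicity, so that $w\ge\mu an$. As $(f,g)$ is reduced, $a\ge2$, and hence $b\ge3$.

In characteristic zero $\partial_y^\mu p^*$ does not vanish at $(f^+,g^+)$, so $(\partial_y^\mu p)(f,g)$ has degree $w-\mu n$. Applying Lemma~\ref{key} $\mu$ times, we get
$$\deg p(f,g)\ge w-\mu n-\mu m\ge\mu n\Bigl(a-1-\frac ab\Bigr)\ge n\Bigl(\frac{2a}3-1\Bigr)\ge\frac n3.\qedhere$$
\end{proof}

\begin{lemma}\label{count}
Let $S$ be the image of a noninjective endomorphism of $A$. Then $S$ is commutative. If $p\in S\setminus K$, then each $r\in S$ is a root of a nonzero polynomial over $K[p]$ of degree at most $\deg p$.
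\end{lemma}

\begin{proof}
Commutativity follows from (C). Two elements $r,s\in S$ of the same positive degree have proportional leading forms. In the free case this is because $r^+s^+=s^+r^+$. In the polynomial case $r,s$ are algebraically dependent, so $r^+/s^+$ is algebraic over $K$ and hence lies in $K$. Consequently the elements of $S$ of degree at most $N$ form a space of dimension at most $N+1$.

Let $e=\deg p$ and $r\ne0$. The $(e+1)N$ products $p^ir^j$ with $0\le i<N$ and $0\le j\le e$ have degree at most $eN+e\deg r$. For large $N$ they are therefore linearly dependent.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{injection}]
Let $\phi$ be injective and fix an element $p$ of outer rank two. Let $L$ be the finite-dimensional space of all elements of degree at most $3\deg p$.

In the polynomial case the spaces $\phi^k(A)\cap L$ form a descending chain, so $\phi^k(A)\cap L\subset\phi^{k+1}(A)$ for some $k$. By Lemma~\ref{poly}, the left side generates $\phi^k(A)$. Hence $\phi^k(A)=\phi^{k+1}(A)$, and injectivity gives $A=\phi(A)$.

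In the free case let $I$ be the commutator ideal. In the same way, $\phi^k(I)\cap L\subset\phi^{k+1}(I)$ for some $k$. By Lemma~\ref{free}, the left side contains $\phi^k([x,y])$. Hence $[x,y]=\phi(q)$ for some nonzero $q\in I$. This $q$ has outer rank two, because a nonzero polynomial in a coordinate has nonzero abelianization. Lemma~\ref{free}, applied to $q$, gives $\deg\phi([x,y])\le2$. So $\phi([x,y])$ is a nonzero scalar multiple of $[x,y]$, and $\phi$ is surjective by (D).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{fixed}]
By Lemma~\ref{count}, $\phi(x)$ is a root of a nonzero polynomial over $K[p]$. Since $\phi$ fixes its coefficients, every $\phi^k(x)$ with $k\ge1$ is a root of the same polynomial in the commutative domain $\phi(A)$. So there are only finitely many elements $\phi^k(x)$, and likewise only finitely many $\phi^k(y)$. The positive powers of $\phi$ thus form a finite semigroup, which contains an idempotent. This idempotent fixes $p$ and is not the identity, so its image is a proper retract containing $p$.
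\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{test}]
Every coordinate generates a proper retract. Hence an element $p$ outside all proper retracts has outer rank two, and in particular is nonconstant. An endomorphism fixing $p$ is injective by Theorem~\ref{fixed}, and then surjective by Theorem~\ref{injection}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{orbit}]
Let $\phi=(f,g)$ preserve the orbit of $p$. We are free to compose $\phi$ with automorphisms on either side, and to move $p$ within its orbit.

\smallskip
1) \emph{The map $\phi$ is injective.} Suppose not. Then $f,g$ commute, so $\phi(p)=\bar p(f,g)$, where $\bar p$ is the abelianization of $p$. Since $\phi(p)$ is nonconstant, we may assume that $f\notin K$ and $\bar p\notin K[x]$. The element
$$q=\phi(p(x,y+x^M))=\bar p(f,g+f^M)$$
then has degree tending to infinity with $M$. Choose $M$ with $\deg q>\deg p\cdot\deg f$.

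By hypothesis $q=\beta(p)$ for an automorphism $\beta$. The image of $\beta^{-1}\phi$ contains $p$ and $\beta^{-1}(f)$. Applying Lemma~\ref{count} and then $\beta$, we find that the products $q^if^j$ with $i\ge0$ and $0\le j\le\deg p$ are linearly dependent. This is impossible, since their degrees are distinct.

\smallskip
2) \emph{Reduction to coordinates.} We may assume that $\phi(p)=p$. If $p$ has outer rank two, Theorem~\ref{injection} finishes the proof. Otherwise we may take $p=F(x)$. For every automorphism $\alpha$ there is an automorphism $\beta$ such that $r=\beta^{-1}\phi\alpha(x)$ satisfies $F(r)=F(x)$. Comparing total degrees and degrees in $y$ shows that $r$ is a polynomial of degree one in $x$. Hence $\phi$ sends coordinates to coordinates, and we may assume that $\phi=(x,g)$.

\smallskip
3) \emph{The map $\phi$ is triangular.} Let $d=\deg g$ and $M>d^2$. The element $G=g+x^M=\phi(y+x^M)$ is a coordinate, so $G(X,Y)=x$ for some automorphism $(X,Y)$. Put $m=\deg X$ and $n=\deg Y$. From $g(X,Y)=x-X^M$ we get $Mm\le d\max(m,n)$, and so $n>dm$. Since $\partial_yG=\partial_yg$, Lemma~\ref{key} gives
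\begin{equation}\label{small}
\deg(\partial_yg)(X,Y)<m.
\end{equation}

In the polynomial case the monomials $X^iY^j$ with $i\le d$ have distinct degrees, so \eqref{small} forces $\partial_yg\in K$.

In the free case suppose that some word of $g$ contains $y$ twice. By Lemma~\ref{prefix}(b) there is a word $V$ containing $y$ such that
$$G/V=g/V=P(x)+Q(x)y,\qquad Q\ne0,\quad\deg P\le d.$$
Then $\deg(G/V)(X,Y)\ge n$, contrary to Lemma~\ref{prefix}(a). Hence $\partial_yg\in K[x]\otimes K[x]$, and the left side of \eqref{small} equals $m\deg\partial_yg$. Again $\partial_yg\in K$.

In both cases $g\in\lambda y+K[x]$ for some $\lambda\in K$, and $\lambda\ne0$ by 1). So $\phi$ is an automorphism.
\end{proof}

\end{document}
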